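# Laughlin parent Hamiltonians from real-space micromotion for bosons and fermions in a shaken honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Floquet fractional Chern insulator is a Laughlin-like liquid in a topological band created by periodic driving. The drive also moves particles between sites within each period. In the circularly shaken honeycomb lattice, the interactions induced by this micromotion were found to weaken the liquid. We prove that the same mechanism gives complete control over two-body interactions. We keep nearest-neighbor tunneling and a static repulsion of arbitrary strength, and change only the waveform of the uniform force. Up to an overall energy scale, the effective Hamiltonian can then approximate any smooth dispersion and any rapidly decaying, translation-invariant two-body interaction in any Chern band. This includes the parent Hamiltonians of all Laughlin states, among them the provably gapped one at filling 1/3. Micromotion is included to all orders, and no band projection is assumed. For fermions, the error bounds and a quasi-exponential heating time are uniform in system size and density. For bosons, the error bounds hold at bounded particle number.

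## I. Introduction

A partially filled Chern band can host the lattice counterpart of a fractional quantum Hall liquid, the fractional Chern insulator (FCI) [1]. Chern bands can be produced by periodic driving. The standard example is a honeycomb lattice under a rotating force, which mimics the Haldane model [2–4]. Grushin *et al.* [5] proposed adding interactions to this system to obtain a Floquet FCI.

Anisimovas *et al.* [6] identified an obstacle. The band topology comes from repeated tunneling within one driving period, and this real-space micromotion also changes the interactions. They included the leading change, which is of third order in the high-frequency expansion [7], projected onto one band, and diagonalized small systems. For bosons at filling 1/2 and fermions at filling 1/3, the induced terms weakened the FCI. Later work examined these terms individually on a square lattice [8], and simulated heating and preparation in driven flux lattices [9,10]. These studies are numerical and concern particular protocols. They leave open whether the damage is inherent in the driven model or is due to the waveform.

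More is known about static systems. Laughlin states are exact zero modes of pseudopotential Hamiltonians [11,12], which can be transplanted to Chern bands [13,14]. Other exact lattice parent Hamiltonians also exist [15,16], and the pseudopotential gap at filling 1/3 was recently proved [17–19]. These models postulate tailored hopping or interactions. General schemes for engineering interacting Hamiltonians rely on resources such as modulated interactions [20], superlattice controls [21], or site-resolved pulses [22].

In this paper we show that a uniform force suffices in the model of Ref. [6]. The central step is a completeness property: the images of the bare interaction under micromotion span all smooth two-body interactions of a Chern band. For fermions, this holds precisely when the Chern number is nonzero. The force can realize any element of the span, so micromotion can turn the bare repulsion into a Laughlin parent Hamiltonian.

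Several tools are borrowed. We select bonds by dynamic localization as in Ref. [23], and combine conjugated interactions as in average Hamiltonian theory [24]. Reversing a drift by waiting for its recurrence is standard in control theory [25], and commensurate interaction phases were exploited in Ref. [26]. Heating is controlled by the theorem of Ref. [27].

Section II describes the model, the elementary driving steps, the single-particle problem, and the role of interactions. Section III gives the main theorem and its consequences for manybody gaps, quasiholes, and heating. Section IV summarizes the result and its limits. Two proofs are given in the appendices.

## II. Model

We set $\hbar=1$ and label unit cells by $x\in\mathbb Z^2$. The A site of cell $x$ has its B neighbors in the cells $x+d_\mu$, with $d_1=(0,0)$, $d_2=(1,0)$, and $d_3=(0,1)$. The bond vectors $\boldsymbol\delta_\mu$ have length $a$ and enclose angles of $120^\circ$. In the comoving frame, a uniform force $\mathbf F=-\dot{\mathbf A}$ gives

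$$
H(t)=\sum_{\mu=1}^3K_\mu\big(\mathbf A(t)\cdot\boldsymbol\delta_\mu\big)+UW,\qquad
K_\mu(\theta)=-J\sum_x\big(e^{i\theta}b^\dagger_{x+d_\mu}a_x+\text{h.c.}\big).\tag{1}
$$

The constants $J,U>0$ are arbitrary and fixed. As in Ref. [6],

$$
W=\tfrac12\sum_i n_i(n_i-1)\ \ \text{(bosons)},\qquad
W=\sum_{x,\mu}n^{\rm A}_xn^{\rm B}_{x+d_\mu}\ \ \text{(spinless fermions)}.\tag{2}
$$

In both cases $W$ is a sum of commuting terms with integer spectrum, so $e^{2\pi iW}=1$.

The lattice is either a torus of $N_c$ cells with arbitrary twisted boundary conditions, or the infinite lattice with finitely many particles. Multiples of the conserved particle number $N$ are dropped from effective Hamiltonians. Constants in error estimates never depend on the lattice.

### A. Floquet analysis

At bounded particle number, $N\le N_0$, we use the operator norm. For fermions at arbitrary density, we write an extensive operator as $\Phi=\sum_S\Phi_S$, where $\Phi_S$ conserves particle number and acts on the set of cells $S$. We then use the local norms

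$$
|\Phi|_\ell=\sup_x\sum_{S\ni x}(1+\operatorname{diam}S)^\ell\|\Phi_S\|,\qquad
\|\Phi\|_\kappa=\sup_x\sum_{S\ni x}e^{\kappa|S|}\|\Phi_S\|.\tag{3}
$$

In the second norm the sets must be connected. For time-dependent operators, $\|\Phi_S\|$ includes a supremum over time. We have $\|\Phi\|\le N_c|\Phi|_0$ and $|\Phi|_\ell\le C_\ell\kappa^{-\ell}\|\Phi\|_\kappa$.

An *error of size $\delta$* is the unit-time propagator of a Hermitian generator of norm at most $\delta$. The norm can be the operator norm at $N\le N_0$ or, for fermions, $\|\cdot\|_\kappa$ with any fixed $\kappa$.

Our waveforms are built from two modes of shaking. Let $\alpha_0\approx2.405$ be the first zero of the Bessel function $\mathcal J_0$, and let $\mathbf n_\mu$ be a unit vector perpendicular to $\boldsymbol\delta_\mu$. Define

$$
\mathbf A_{\rm idle}=\frac{\alpha_0}{a}(\cos\Omega t,\sin\Omega t),\qquad
\mathbf A_{\rm hop}=\frac{\theta}{a^2}\boldsymbol\delta_\mu+\frac{2\alpha_0}{\sqrt3\,a}\mathbf n_\mu\sin\Omega t.\tag{4}
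$$

In the idle mode, all tunneling amplitudes average to zero. In the hopping mode, bond $\mu$ has the constant phase $\theta$. The other two bonds have phases $-\theta/2\pm\alpha_0\sin\Omega t$, so their amplitudes average to zero.

Short hopping windows spaced by $2\pi/U$ do not feel the interaction that acts between them. A final idle interval can produce any interaction phase, including a negative one. Appendix A makes this precise.

**Lemma 1.** *Consider a gate*

$$
G=e^{-i\phi W}e^{-isK_\mu(\theta)},\qquad \phi,\theta\in\mathbb R,\quad s\ge0.\tag{5}
$$

*For every large integer $n$ there is a smooth $\mathbf A(t)$, of duration at most $2\pi(n+1)/U$ and vanishing near both ends, whose exact propagator is $G$ times an error of size $O(1/n)$. The estimate is uniform for bounded $s$.*

Negative $s$ is obtained by $\theta\to\theta+\pi$.

### B. Single-particle spectrum

A translation-invariant one-body operator is a $2\times2$ Bloch matrix $h(k)$, with $k\in(\mathbb R/2\pi\mathbb Z)^2$. A translation-invariant two-body operator has the form

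$$
X=\frac1{N_c}\sum_{k_1+k_2=k_3+k_4}X_{\alpha_1\alpha_2,\alpha_3\alpha_4}(k_1,k_2;k_3,k_4)\,
c^\dagger_{\alpha_1k_1}c^\dagger_{\alpha_2k_2}c_{\alpha_4k_4}c_{\alpha_3k_3}.\tag{6}
$$

Here $(c_{\rm A},c_{\rm B})=(a,b)$, sublattice indices are summed, and the kernel is symmetrized or antisymmetrized according to the statistics. We use the same letter for an operator and its kernel.

Kernels are taken to be smooth, which means that couplings decay faster than any power of distance. Closures refer to uniform convergence of kernels with all derivatives. This implies convergence in operator norm at $N\le N_0$ and, for fermions, in every $|\cdot|_\ell$.

Let $\Gamma$ be the group generated by the gates $e^{-isK_\mu(\theta)}$. Each generator is a layer of disjoint two-site rotations, so each $g\in\Gamma$ is a finite-depth circuit. Let $\mathcal K$ be the closed complex span of the operators $g^\dagger K_\mu(\theta)g$.

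Differentiating in $s$ shows that any closed complex space of kernels invariant under $\Gamma$ is invariant under commutators with $z_\mu\sigma_+$ and $z_\mu^{-1}\sigma_-$. Here $z_\mu=e^{ik\cdot d_\mu}$ and $\sigma_+=|{\rm A}\rangle\langle{\rm B}|=\sigma_-^\dagger$. We have

$$
[z_\mu\sigma_+,z_\nu^{-1}\sigma_-]=\frac{z_\mu}{z_\nu}\sigma_z,\qquad
[f\sigma_z,f'\sigma_\pm]=\pm2ff'\sigma_\pm,\qquad
[f\sigma_+,\sigma_-]=f\sigma_z.\tag{7}
$$

These matrices therefore generate all traceless matrices of trigonometric polynomials. Taking closures gives two facts:

1. $\mathcal K$ contains every smooth traceless $h(k)$.
2. Every closed $\Gamma$-invariant space is invariant under commutators with such an $h$. Summing the exponential series shows that it is also invariant under conjugation by $e^{h}$.

By a *band* we mean any smooth rank-one orthogonal projector $P(k)$, for example a band of the Haldane model. We write $\mathcal C$ for its Chern number, $Q=1-P$ for the complementary band, and $N_Q$ for the number of particles in $Q$. The band projection of a two-body kernel is

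$$
\pi(X)=(P\otimes P)X(P\otimes P),
$$

with the left factors evaluated at $k_1,k_2$ and the right factors at $k_3,k_4$. A *band kernel* is a smooth kernel $Z$ with $\pi(Z)=Z$. Our targets are

$$
H_{\rm band}=\sum_k\zeta(k)\,n_P(k)+Z,\tag{8}
$$

where $\zeta$ is any smooth real dispersion and $Z$ is any Hermitian band kernel.

### C. Role of interactions

Within the third-order expansion, changing the waveform cannot remove the terms found in Ref. [6]. Let $J_{\mu,j}$ be the Fourier coefficients of the tunneling amplitude at driving frequency $\omega$, so that $\sum_j|J_{\mu,j}|^2=J^2$. For bosons, the expansion [7] gives a next-nearest-neighbor hopping $J_2$ and a nearest-neighbor repulsion $V_{\rm ind}$ with

$$
|J_2|=\Big|\sum_{j\ne0}\frac{J_{\mu,j}J^*_{\nu,j}}{j\omega}\Big|,\qquad
V_{\rm ind}=4U\sum_{j\ne0}\frac{|J_{\mu,j}|^2}{j^2\omega^2}\ \ge\ 4U\,\frac{|J_2|^2}{J^2}.\tag{9}
$$

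The last step is the Cauchy–Schwarz inequality. Thus the hopping that opens the topological gap always brings induced interactions with it.

We therefore use these interactions instead of suppressing them. Micromotion replaces $W$ by a time average of operators $g^\dagger Wg$. Lemma 1 allows any $g\in\Gamma$ and weights of either sign. The relevant object is thus

$$
\mathcal W=\overline{\operatorname{span}}\{g^\dagger Wg:\ g\in\Gamma\}.\tag{10}
$$

**Lemma 2.** *For bosons, every band kernel equals $\pi(X)$ for some $X\in\mathcal W$. For fermions, the same holds if and only if $\mathcal C\ne0$.*

The proof is in Appendix B.

## III. Results

### A. Driving procedure

Let $\mathcal U(T)$ denote the exact propagator of Eq. (1) over one period $T$.

**Theorem.** *Fix $J,U,\Delta>0$, a band $P$, and a target (8). For fermions assume $\mathcal C\neq0$. For bosons fix a maximal particle number $N_0$. There is a translation-invariant Hamiltonian with smooth one- and two-body kernels,*

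$$
H_*=H_{\rm band}+H_Q,\qquad [H_Q,N_Q]=0,\qquad \Delta N_Q\le H_Q\le\Delta'N_Q\tag{11}
$$

*for some constant $\Delta'$, with the following properties.*

*(a) Both statistics. Given $\varepsilon>0$ and $N_0$, for every sufficiently small $\tau>0$ there is a smooth uniform force with zero mean and period $T=O(\tau^{-2})$ such that, on every lattice and for all $N\le N_0$,*

$$
\mathcal U(T)=e^{-i\tau H_F},\qquad \|H_F-H_*\|\le\varepsilon.\tag{12}
$$

*(b) Fermions at any density. Given $\varepsilon>0$ and $\ell\ge0$, for every sufficiently small $\tau>0$ there is a force of the same kind such that, on every torus, $\mathcal U(T)$ equals the propagator over time $\tau$ of $H_F+V(t)$, where $H_F$ is static and*

$$
|H_F-H_*|_\ell\le\varepsilon,\qquad |V|_\ell\le\exp\!\Big(-\frac{c}{\tau|\ln\tau|^3}\Big).\tag{13}
$$

*The constant $c>0$ is independent of $\tau$. Neither $c$ nor the force depends on the system size or particle number.*

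In physical units the effective Hamiltonian is $(\tau/T)H_F$. The target $H_*$ does not depend on $\varepsilon$. It acts on both bands and equals $H_{\rm band}$ on the invariant sector $N_Q=0$.

*Proof.* **The target.** By Lemma 2, choose $Y\in\mathcal W$ with $\pi(Y)=Z$. Take its Hermitian part and average over conjugation by $e^{i\vartheta(P-Q)}$, $0\le\vartheta<2\pi$. Both operations preserve $\mathcal W$ and $\pi(Y)$. Now $Y$ commutes with $N_Q$, so in real space

$$
Y-Z=\sum_{ijlm}y_{ijlm}\,d_i^\dagger c_j^\dagger c_l\,d_m,\qquad d_i=\sum_jQ_{ij}c_j,
$$

with rapidly decaying coefficients. The expectation of each monomial in a state $\psi$ is bounded by

$$
\tfrac12\|c_j^\dagger c_l\|\big(\|d_i\psi\|^2+\|d_m\psi\|^2\big).
$$

The norm $\|c_j^\dagger c_l\|$ is at most $1$ for fermions and at most $N_0$ for bosons. Since $\sum_id_i^\dagger d_i=N_Q$, we obtain $\pm(Y-Z)\le CN_Q$.

Add the traceless one-body term $h=(\zeta-\Lambda)(P-Q)\in\mathcal K$. Up to $-\Lambda N$, it equals

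$$
\sum_k\big[\zeta\,n_P+(2\Lambda-\zeta)\,n_Q\big].
$$

For large $\Lambda$, the operator $H_*=h+Y$ satisfies Eq. (11).

**An ideal period.** By the definitions of $\mathcal K$ and $\mathcal W$, there is a finite sum

$$
H_{\rm app}=\sum_{j=1}^M w_j\,g_j^\dagger X_jg_j,\qquad g_j\in\Gamma,\quad X_j\in\{W,K_\mu(\theta)\},\tag{14}
$$

within $\varepsilon/2$ of $H_*$ in the required norm. Taking Hermitian parts makes the $w_j$ real. From here on, constants may depend on this sum, but not on $\tau\le1$. The circuit

$$
G_\tau=\prod_{j=1}^M g_j^\dagger e^{-i\tau w_jX_j}g_j\tag{15}
$$

consists of a fixed number of gates (5) with bounded $s$.

**The actual period.** Implement every gate by Lemma 1 with $n=\lceil\tau^{-2}\rceil$. Concatenating the waveforms gives a smooth periodic $\mathbf A(t)$, and hence a zero-mean force, with $T=O(\tau^{-2})$.

Move all errors to the right of the gates. This conjugates them by circuits of bounded depth, which preserves operator norms and enlarges supports by at most a fixed factor $\kappa'$. For the local norms we therefore apply Lemma 1 with $\kappa=\kappa'$. In either case,

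$$
\mathcal U(T)=G_\tau\,\mathcal E,
$$

where $\mathcal E$ is an error of size $O(\tau^2)$, in operator norm or in $\|\cdot\|_{\kappa=1}$.

Divide a fictitious time interval $[0,\tau]$ into $M+1$ equal parts, and generate $\mathcal E$ and the $M$ factors of Eq. (15) in successive parts. This represents $\mathcal U(T)$ exactly as the propagator of a Hamiltonian $\tilde H(t)$ with

$$
\tilde H=O(1),\qquad \bar H\equiv\frac1\tau\int_0^\tau\tilde H\,dt=H_{\rm app}+O(\tau)\tag{16}
$$

in the same norm.

For (a), Eq. (16) gives $\mathcal U(T)=1-i\tau\bar H+O(\tau^2)$. The principal logarithm yields $H_F=H_{\rm app}+O(\tau)$.

For (b), we apply Theorem 2.1 of Ref. [27]. It states that, if $\|\tilde H\|_{1}$ is bounded and the period $\tau$ is small, the one-period propagator of $\tilde H$ equals that of some $H_F+V(t)$ with

$$
\|H_F-\bar H\|_{\kappa_*}=O(\tau),\qquad \|V\|_{\kappa_*}=O\big((2/3)^{n_*}\big),
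$$

uniformly in the volume. Here $n_*$ is of order $1/(\tau|\ln\tau|^3)$, and $\kappa_*=1/[1+\ln(n_*+1)]$. That theorem is formulated for spins. Its proof uses locality only through the commutation of terms with disjoint supports, so it also applies to number-conserving fermion terms on a torus. Passing to $|\cdot|_\ell$ costs a factor $O(|\ln\tau|^\ell)$, which gives Eq. (13) for small $\tau$. ∎

### B. Manybody topological gap

Let $P$ have $|\mathcal C|=1$, as do the bands used in Refs. [5,6]. We transplant the Laughlin parent Hamiltonian to this band, following the idea of Refs. [13,14].

Consider a lowest Landau level with one flux quantum per unit cell. Its magnetic Bloch states form a line bundle whose Chern number equals $\mathcal C$ for one sign of the field. Line bundles on a two-torus with equal Chern numbers are smoothly and unitarily isomorphic. We use such an isomorphism to identify the Landau level with the band.

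Let $m\ge2$ be even for bosons and odd for fermions. Let $Z_m$ assign unit energy to each pair with relative angular momentum below $m$. This is the projection of a contact potential with derivatives [12]. Its kernel is therefore a unit-cell integral of four magnetic Bloch functions and their derivatives, and is smooth. Evaluated on a momentum grid, the same kernel gives the pseudopotential Hamiltonian on a torus with $N_c$ flux quanta.

Apply the theorem with $\zeta=0$, $Z=Z_m$, and $\Delta=1$. Then

$$
H_*\ge Z_m+N_Q\ge0,\tag{17}
$$

and the sector $N_Q=0$ is unitarily equivalent to the continuum problem. The zero modes of $H_*$ are exactly the Laughlin states and their quasihole states. Below energy $1$, its spectrum is exactly the continuum spectrum.

*Finite tori.* Fix a torus with $N_c=mN$. There are $m$ zero modes for every boundary twist [28], and their total Chern number is $\pm1$ [29]. By continuity and compactness, the gap above them has a minimum $\gamma>0$ over all twists.

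Choose $\varepsilon<\gamma/2$ in part (a). The exact Floquet Hamiltonian then has $m$ levels in $[-\varepsilon,\varepsilon]$, separated from all others by at least $\gamma-2\varepsilon$ throughout the spectral flow. This gap stays open along the straight line from $H_*$ to $H_F$, so the total Chern number remains $\pm1$. Thus the FCI criteria of Ref. [6] can be met at every Laughlin filling and for every $U/J>0$.

*A bound independent of particle number.* For $m=3$, Ref. [17] proves $Z_3^2\ge Z_3/25$ on the whole Fock space of every sufficiently large sphere. At fixed particle number and total polynomial degree, the spherical Hamiltonians are finite matrices that converge to the planar one. The inequality therefore holds in the plane as well; see also Refs. [18,19].

On the infinite honeycomb lattice it follows that

$$
\operatorname{spec}H_*\subset\{0\}\cup[\tfrac1{25},\infty)\quad\text{for every }N.\tag{18}
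$$

For any $N_0$, part (a) then supplies a single force for which

$$
\operatorname{spec}H_F\subset[-\varepsilon,\varepsilon]\cup[\tfrac1{25}-\varepsilon,\infty)\quad\text{for all }N\le N_0.\tag{19}
$$

The force and the energy unit $\tau/T$ in Eq. (19) depend on $N_0$.

### C. Quasihole spectra and heating

The finite-torus argument also applies when $N_c>mN$. For small $\varepsilon$, the exact Floquet Hamiltonian has an isolated low-lying manifold whose dimension is the Laughlin quasihole count [1,28],

$$
\frac{N_c\,[N_c-(m-1)N-1]!}{N!\,(N_c-mN)!}.
$$

For seven bosons on $4\times4$ cells with $m=2$, these are the 64 states examined in Ref. [6]. In that study, the third-order terms removed the visible gap above this manifold at $U/J=3$, and none was visible at $U/J=1$. A suitable waveform isolates the manifold at both values.

For fermions, part (b) gives a statement in the thermodynamic limit at a *fixed* force. By Eq. (17), $\langle H_*\rangle/N_c$ bounds the density of defects, meaning forbidden pairs and particles in the wrong band.

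Consider any torus at filling $1/m$. Since $\|H_F-H_*\|\le\varepsilon N_c$, every ground state of $H_F$ has defect density at most $2\varepsilon$. During one period, $\langle H_F\rangle$ changes by at most

$$
\tau\sup_t\|[V(t),H_F]\|\le2\tau N_c\,|V|_0\,|H_F|_0.
$$

Start from a Laughlin zero mode or from a ground state of $H_F$. After $j$ periods of the exact evolution, Eq. (13) gives

$$
\frac{\langle Z_m+N_Q\rangle}{N_c}\le3\varepsilon
\qquad\text{for all }\ j\le\exp\!\Big(\frac{c}{\tau|\ln\tau|^3}\Big),\tag{20}
$$

provided that $\tau$ is small enough. The effective dynamics takes place over about $1/\tau$ periods. The lifetime exceeds this scale quasi-exponentially, uniformly in system size.

## IV. Conclusions

The harmful effect of micromotion found for circular shaking is not inherent in the driven honeycomb model. With the same tunneling and the same static repulsion, the waveform of a uniform force controls the entire one- and two-body Hamiltonian of a Chern band. In particular, it can approximate every Laughlin parent Hamiltonian to arbitrary accuracy, with micromotion and band mixing included.

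The result has three limits.

- We do not prove that $H_F$ has a size-independent gap at a fixed force. For fermions at filling 1/3, we prove that it is arbitrarily close, in local norms and uniformly in size, to a fixed Hamiltonian that is gapped on the infinite lattice. The remaining step is the stability of the Laughlin gap under general local perturbations, which Ref. [19] lists as open.
- For bosons, the estimates require a bound on the particle number.
- This is an existence theorem within the tight-binding model. The period is long, the carrier frequency is high, and the energy scale $\tau/T$ is small. We have not optimized these quantities or addressed state preparation and higher orbitals.

## Appendix A: Elementary driving steps

We prove Lemma 1. Put $K=K_\mu(\theta)$ and $t_U=2\pi/U$, and take $n>s/t_U$. Use the hopping mode of Eq. (4) in the windows

$$
[jt_U,\ jt_U+s/n],\qquad j=0,\dots,n-1,
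$$

and the idle mode otherwise. Stop at $t_f=nt_U+t_0$, where $0\le t_0<t_U$ and $Ut_0\equiv\phi\pmod{2\pi}$.

Let $\rho(t)$ be the time spent in the hopping mode up to $t$. Then

$$
H(t)=UW+\dot\rho K+K_{\rm osc}(t).
$$

In each of the $2n$ segments, $K_{\rm osc}$ is a nearest-neighbor hopping whose amplitudes have period $2\pi/\Omega$ and zero mean.

Define $R(t)=e^{-iUWt}e^{-i\rho(t)K}$, so that $R(t_f)=G$. Write the propagator as $R\,\mathcal E$. Then $\mathcal E$ is generated by $\Phi_1+\Phi_2$, where

$$
\Phi_1=\dot\rho\,e^{i\rho K}\big(e^{iUWt}Ke^{-iUWt}-K\big)e^{-i\rho K},\qquad
\Phi_2=R^\dagger K_{\rm osc}R.\tag{A1}
$$

For all $t$, $R(t)$ is a circuit of bounded depth. Both generators therefore have bounded range. The following estimates hold term by term for fermions, and in operator norm at $N\le N_0$ for either statistics.

Within a hopping window, $Ut$ is $O(1/n)$ away from a multiple of $2\pi$. Hence $\Phi_1=O(1/n)$, and it acts for a total time $s$.

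Let $\Xi(t)=\int_0^t\Phi_2$. Hopping terms conjugated by $R(t)$ are Lipschitz in $t$, uniformly in $n$ and $\Omega$. Integration by parts in each segment gives $\Xi=O(n/\Omega)$. The unitary $e^{i\Xi}\mathcal E$ is generated by

$$
e^{i\Xi}\Phi_1e^{-i\Xi}+\int_0^1\big(e^{i\Xi}\Phi_2e^{-i\Xi}-e^{i\lambda\Xi}\Phi_2e^{-i\lambda\Xi}\big)\,d\lambda.\tag{A2}
$$

Expand in nested commutators with $\Xi$. An $l$-fold commutator has supports of size $O(l+1)$. Its $\kappa$-norm is therefore at most $C\,l!\,(C_\kappa n/\Omega)^l$ times the bound on the original terms. The series converges for large $\Omega$, and the same is immediate in operator norm.

The zeroth order cancels in the integral in Eq. (A2). That integral is thus $O(n/\Omega)$, and it acts for a time $O(n)$. Choose $\Omega=n^3U$. The generator (A2) is then bounded by a fixed majorant times a scalar function of time whose integral is $O(1/n)$. Reparametrizing time, and including the factor $e^{-i\Xi(t_f)}$, shows that $\mathcal E(t_f)$ is an error of size $O(1/n)$.

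Finally, smooth $\mathbf A(t)$ at the switching times and make it vanish near both ends, changing it on a set of total length $O(1/n)$. This adds to $\Phi_1$ a bounded finite-range term supported on that set, so the estimate is unchanged. ∎

## Appendix B: Interactions in quasimomentum representation

We prove Lemma 2. A scalar function is called *symmetric* if it is invariant under $k_1\leftrightarrow k_2$ and under $k_3\leftrightarrow k_4$. We write $\mathcal A$ for the signed average over these exchanges. By Sec. II B, $\mathcal W$ is invariant under commutators with smooth traceless matrices and under conjugation by their exponentials.

### 1. Reduction to a local problem

Let $\mathcal N$ consist of the finite sums of kernels

$$
\varphi\,(E\otimes E)X(P\otimes P),\tag{B1}
$$

where $X\in\mathcal W$, $E(k)=PEQ$ is smooth, and $\varphi$ is smooth and symmetric. We claim that $\mathcal N\subset\pi(\mathcal W)$.

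Let $\xi(k)$ and $\lambda(k)$ be smooth, with $\operatorname{Re}\lambda\ge1$. Conjugate $X$ by

$$
\lambda Q+\lambda^{-1}P=e^{(Q-P)\ln\lambda}
$$

to obtain $X'\in\mathcal W$. This multiplies the block $(Q\otimes Q)X(P\otimes P)$ by $\prod_{i=1}^4\lambda(k_i)$. The matrix $E'=\xi E/\lambda$ is traceless and obeys $E'P=E'^2=0$. Hence

$$
\pi\big([E',[E',X']]\big)=2\,\xi(k_1)\xi(k_2)\lambda(k_3)\lambda(k_4)\,(E\otimes E)X(P\otimes P).\tag{B2}
$$

Choose

$$
\xi=e^{ik\cdot r_1}\pm e^{ik\cdot r_2},\qquad \lambda=3\pm e^{ik\cdot r_3}\pm e^{ik\cdot r_4},
$$

and sum over the three independent signs, weighted by their product. This gives Eq. (B1) with $\varphi$ proportional to the symmetrization of $e^{i\sum_jk_j\cdot r_j}$.

Every derivative of the corresponding element of $\mathcal W$ grows at most polynomially in the $r_j$. The Fourier coefficients of a smooth $\varphi$ decay faster than any power. The resulting series therefore converges in $\mathcal W$, which proves the claim.

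By a symmetric partition of unity, a band kernel belongs to $\mathcal N$ as soon as it agrees with an element of $\mathcal N$ near every point $(k_1,\dots,k_4)$.

Near any finite set of momenta, a smooth SU(2) rotation takes $P$ to $|{\rm A}\rangle\langle{\rm A}|$. Choose it to avoid $-1$, take its logarithm, and cut the logarithm off. This gives a global rotation that preserves $\mathcal W$. In local arguments we may thus assume $P=|{\rm A}\rangle\langle{\rm A}|$ and $E=\sigma_+$. Equation (B1) is then $\varphi$ times the $b^\dagger b^\dagger aa$ component of $X$.

Write $\sigma_-[f]=\sum_kf(k)b_k^\dagger a_k$ and $\sigma_+[f]=\sum_kf(k)a_k^\dagger b_k$.

For **bosons**, the $b^\dagger b^\dagger aa$ component of $[\sigma_-[1],[\sigma_-[1],W]]$ is the constant $2$. Every local bosonic kernel is a symmetric multiple of it. This proves the bosonic statement.

### 2. Local generators for fermions

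Put $q=k_1-k_3$ and $q'=k_1-k_4$. Then $q+q'=k_1-k_2$ and $q'-q=k_3-k_4$. The interaction is

$$
W=\frac1{N_c}\sum v(q)\,a^\dagger_{k_1}b^\dagger_{k_2}b_{k_4}a_{k_3},\qquad v(q)=\sum_\mu e^{iq\cdot d_\mu}.
$$

The commutator $[\sigma_-[f],[\sigma_-[g],W]]$ shows that $\mathcal N$ locally contains

$$
\mathcal A\big\{v(q)\,[f(k_1)g(k_4)+g(k_1)f(k_4)]\big\}\tag{B3}
$$

for all smooth functions $f$ and $g$.

Take $f=g=e^{ik\cdot r}$ and remove the symmetric factor $e^{i(k_1+k_2)\cdot r}$. This gives $\mathcal A[v(q)e^{iq\cdot r}]$. For any function $\psi$,

$$
\mathcal A[\psi(q)]=\tfrac14\big[\psi(q)+\psi(-q)-\psi(q')-\psi(-q')\big].
$$

We therefore obtain $\mathcal A[\psi(q)]$ for every trigonometric polynomial $\psi$ in the ideal generated by $v(q)$ and $v(-q)$.

In exponential variables, these generators are $1+x+y$ and $1+x^{-1}+y^{-1}$. The quotient ring is $\mathbb C[x]/(x^2+x+1)$. The ideal thus consists of all polynomials vanishing at the two Dirac points $\pm q_D$, and it contains $\cos(q\cdot r)-\cos(q_D\cdot r)$. Since $\mathcal A[1]=0$, we locally obtain

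$$
D_r=\cos(q\cdot r)-\cos(q'\cdot r),\qquad r\in\mathbb Z^2.\tag{B4}
$$

Near $k_1=k_2$ use the coordinate $p=(k_1-k_2)/2$, and near $k_3=k_4$ use $p'=(k_3-k_4)/2$. By Taylor's formula with integral remainder, an antisymmetric kernel near $p=0$ is $\sum_ap_aZ_a$, with coefficients even in $p$. Near $p=p'=0$ it is $\sum_{ab}p_ap'_bZ_{ab}$, with coefficients even in each variable. A family of kernels therefore generates all kernels locally if its coefficient vectors, or matrices, form a basis at the point. There are four cases.

**(i) $k_1\ne k_2$ and $k_3\ne k_4$.** Here $q'\ne\pm q$. Some $D_r$ is then nonzero, and it generates all kernels locally.

**(ii) Exactly one of the two pairs coincides.** Here $2q\ne0$. The gradient of $D_r$ in the relevant relative momentum is $\pm2r\sin(q\cdot r)$. The $r$ with $\sin(q\cdot r)=0$ form a proper subgroup of $\mathbb Z^2$. Its complement contains two independent vectors, which give local generators.

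**(iii) Both pairs coincide, but $q\ne0$.** Here $2q=0$, so $v(q)$ is an odd integer and does not vanish. In Eq. (B3), choose $f$ to be a coordinate function centered at $k_1$ and zero near $k_3$. Choose $g$ with the two momenta interchanged. The four choices of coordinates give nonzero multiples of the four matrix units for $Z_{ab}$.

**(iv) All four momenta coincide.** Write $k_{1,2}=k\pm p$ and $k_{3,4}=k\pm p'$. Then $D_r=2\sin(p\cdot r)\sin(p'\cdot r)$. Use the coordinates $t_a=\tan p_a$ and $t'_a=\tan p'_a$. Up to nonvanishing symmetric factors, $D_{(1,0)}$, $D_{(0,1)}$, and $D_{(1,1)}-D_{(1,-1)}$ are

$$
x_{11}=t_1t_1',\qquad x_{22}=t_2t_2',\qquad x_{12}=t_1t_2'+t_2t_1'.
$$

The only missing generator is $w=t_1t_2'-t_2t_1'$. Its coefficient is measured by the *chirality*

$$
\chi_Z(k)=\big(\partial_{p_1}\partial_{p_2'}-\partial_{p_2}\partial_{p_1'}\big)Z\,\Big|_{p=p'=0}.\tag{B5}
$$

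A change of Bloch phases multiplies $Z$ by a symmetric function equal to one at $p=p'=0$. Thus $\chi_Z$ is a globally defined smooth function.

If $\chi_Z\equiv0$, the coefficient of $w$ vanishes at $t=t'=0$. Being even in each variable, it is a combination of $t_at_b$ and $t'_at'_b$ with symmetric coefficients. Now

$$
t_1^2w=t_1^2x_{12}-2t_1t_2x_{11},\qquad t_1t_2w=t_1^2x_{22}-t_2^2x_{11}.
$$

The remaining products follow from $1\leftrightarrow2$ and $t\leftrightarrow t'$. So $Z$ is generated locally in this case too.

We conclude that **every band kernel with $\chi_Z\equiv0$ lies in $\pi(\mathcal W)$**. It remains to determine which chiralities occur.

### 3. Chirality and the Chern number

Work in a small disc where $P=|{\rm A}\rangle\langle{\rm A}|$, and take $f$ and $g$ supported in it. When all momenta lie in the disc,

$$
-\pi\big([\sigma_-[f],[\sigma_+[g],W]]\big)=\mathcal A\big[v(q)\,g(k_2)f(k_4)\big].
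$$

The left side vanishes when all momenta lie outside the support of $g$. Differentiating $v(p-p')g(k-p)f(k-p')$ and using $v(0)=3$ gives, on the whole Brillouin zone,

$$
\chi=3\,\nabla g\times\nabla f-\nabla v(0)\times\nabla(fg).
$$

Subtracting the same expression with $f\leftrightarrow g$ leaves $6\,\nabla g\times\nabla f$. Choosing $f$ to be a coordinate on the support of $g$ produces either partial derivative of $g$. A partition of unity then gives every divergence, and hence **every smooth chirality with zero mean**.

For the mean, let $u=(u_{\rm A},u_{\rm B})$ be a normalized local Bloch vector of $P$. Then

$$
\pi(W)=\mathcal A\big[v(q)\,\bar u_{\rm A}(k_1)\bar u_{\rm B}(k_2)u_{\rm A}(k_3)u_{\rm B}(k_4)\big].
$$

With $\alpha=u_{\rm A}u_{\rm B}$ and $\beta=u_{\rm B}\nabla u_{\rm A}-u_{\rm A}\nabla u_{\rm B}$, Eq. (B5) gives

$$
\chi_{\pi(W)}=3\,\bar\beta\times\beta+\nabla v(0)\times(\bar\alpha\beta+\alpha\bar\beta).
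$$

Normalization implies $\bar\alpha\beta+\alpha\bar\beta=\nabla|u_{\rm A}|^2$, so the second term integrates to zero. Also $\bar\beta_a\beta_b=\langle\partial_au|Q|\partial_bu\rangle$, so $\bar\beta\times\beta=\operatorname{tr}P[\partial_1P,\partial_2P]$. With the convention $\mathcal C=(2\pi i)^{-1}\int\operatorname{tr}P[\partial_1P,\partial_2P]\,d^2k$, we obtain the sum rule

$$
\int\chi_{\pi(W)}\,d^2k=6\pi i\,\mathcal C.\tag{B6}
$$

If $\mathcal C\ne0$, every smooth chirality therefore occurs in $\pi(\mathcal W)$. Given $Z$, subtract an element of $\pi(\mathcal W)$ with the same chirality. The remainder lies in $\pi(\mathcal W)$ by part 2.

If $\mathcal C=0$, every band $gPg^\dagger$ with $g\in\Gamma$ also has zero Chern number. By Eq. (B6), every element of $\pi(\mathcal W)$ then has zero mean chirality. The generator $w$, multiplied by a nonnegative symmetric cutoff around a point of case (iv), has nonzero mean chirality and is not attained. ∎
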